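\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\items}{\mathcal{M}}
\newcommand{\ialloc}{\mathbf{a}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\EFone}{\mathrm{EF}1}
\newcommand{\EFk}{\mathrm{EF}k}
\newcommand{\bEFk}{\beta\text{-}\mathrm{EF}k}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\fPO}{\mathrm{fPO}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calC}{\mathcal{C}}

\title{No Analogue of Nash Welfare for Allocating Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When agents have additive values for indivisible goods, maximizing Nash welfare gives an allocation that is Pareto optimal ($\PO$) and envy-free up to one item ($\EFone$). For chores, such allocations are now known to exist by a fixed-point argument. Eckart, Psomas, and Verma found objectives that produce them for two agents, and asked whether other objectives do so for more agents.

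We give a negative answer for a very broad class of objectives. An agent's \emph{view} of an allocation records, for every bundle, the multiset of her costs for the chores in it. We allow the objective to be an arbitrary function of all the agents' views, with no assumption of monotonicity, continuity, symmetry, or computability. This includes all welfare functions, normalized $p$-means, leximin, measures of envy, and the optimization of any of these over $\EFone$ allocations. We prove that no such objective guarantees $\EFone$ and $\PO$ for every number of agents. In fact, for $n$ agents with strictly positive costs, no such objective guarantees $\PO$ together with $o(n^{1/8})$-approximate envy-freeness up to $k$ chores, for any $k$. For increasing functions of the normalized costs, the guarantee of $\EFone$ and $\PO$ already fails with three agents.
\end{abstract}

\section{Introduction}

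We consider the problem of dividing items among $n$ agents with additive preferences, so that the outcome is both fair and efficient. For indivisible items, the usual requirements are \emph{envy-freeness up to one item} ($\EFone$) and \emph{Pareto optimality} ($\PO$). Each is easy to meet by itself.

For goods, one formula meets both. Maximizing the \emph{Nash welfare}, the product of the agents' utilities, gives an envy-free and efficient division of divisible goods~\cite{EG59,Var74}, and an $\EFone$ and $\PO$ allocation of indivisible goods~\cite{CKM19}. The formula needs little information. Each agent says what her bundle is worth, and nobody has to compare two agents' values for the same good.

The lack of a similar formula for chores has often been named as an obstacle~\cite{EPS22,GMQ23}. Eckart, Psomas, and Verma~\cite{EPV24} showed that no increasing function of the agents' raw costs works, even for two agents. They also found a way around this. Divide each agent's cost by her cost for all the chores, and minimize the $p$-mean of these ratios for some $p\ge2$. For two agents the result is $\EFone$ and $\PO$. They asked whether some other objective has this property for more agents.

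Mahara~\cite{Mah26} has since proved that $\EFone$ and $\PO$ allocations of chores always exist. The proof uses the KKM lemma and does not optimize a measure of welfare. So the allocations are there, and one might hope to single them out with a better normalization, a penalty for envy, or a careful sequence of tie-breaking rules. We show that all such attempts fail.

\begin{quote}
\emph{Fair and efficient allocations of chores cannot be found by letting each agent assess an allocation on her own and optimizing an aggregate of the assessments.}
\end{quote}

\subsection{Our Contributions}

The word ``objective'' needs some restriction, since one could otherwise optimize the indicator of being $\EFone$ and $\PO$. We restrict only the information that the objective uses. Table~\ref{tab:results} lists the results in increasing order of information.

\begin{table}[t]
\centering
\caption{Is there an objective that produces fair and efficient allocations of chores? For goods, Nash welfare gives a positive answer in every row.}
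\label{tab:results}
\medskip
\begin{tabular}{ll}
\toprule
\textbf{The objective is} & \textbf{Answer}\\
\midrule
an increasing function of costs & No, already for $n=2$~\cite{EPV24}\\[3pt]
an increasing function of normalized costs & Yes for $n=2$~\cite{EPV24}\\
 & No for every $n\ge3$ (Theorem~\ref{thm:normalized})\\[3pt]
any function of the agents' views & No, even for $o(n^{1/8})$-$\EFk$ (Theorem~\ref{thm:main})\\[3pt]
allowed to compare two agents on one chore & Yes, by~\cite{Mah26} (Observation~\ref{obs:pairs})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Normalized Welfarist Rules}
In Section~\ref{sec:normalized} we replace the $p$-mean of~\cite{EPV24} by an arbitrary weakly increasing function of the normalized costs. For every $n\ge3$ and every such function, there is an instance in which no minimizer is fair and efficient. This holds for divisible and for indivisible chores (Theorem~\ref{thm:normalized}).

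\paragraph{View-Based Objectives}
Our main result is in Section~\ref{sec:main}. The \emph{view} of agent $i$ lists, for each of the $n$ bundles, the multiset of $i$'s costs for the chores in that bundle. It is everything she can say about the allocation without naming chores. A \emph{view-based objective} is any function from the $n$ views to a totally ordered set. Examples include:
\begin{itemize}[nosep]
\item any welfare function, with costs normalized by totals, by largest chores, or by maximin shares;
\item leximin, with or without ties broken by bundle sizes;
\item total envy, maximum envy, and the number of violations of $\EFone$;
\item any of the above optimized over $\EFone$ allocations only, and any lexicographic combination of them.
\end{itemize}
Theorem~\ref{thm:main} states that, once $n$ exceeds a constant times $\beta^8$, every view-based objective has an optimum that is either Pareto dominated or not even $\beta$-approximately envy-free up to $k$ chores. Here $\beta$ and $k$ are arbitrary, and all costs are strictly positive. In particular, the existence of $\EFone$ and $\PO$ allocations cannot be proved with a view-based potential function, whatever moves between allocations are allowed. The constant is large, and we leave view-based objectives for small $n\ge3$ open.

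The proof builds a finite family of instances. From any fair and efficient allocation of one of them, we rearrange costs within bundles to reach another instance of the family. Every view stays the same, but the allocation is no longer efficient. A successful objective would therefore have a strictly better optimum in the new instance, and this cannot go on forever.

\paragraph{Comparing Two Agents}
Section~\ref{sec:pairs} notes that the restriction on information is sharp. If the objective can compare two agents' costs for the same chore, then Mahara's theorem yields an objective that works.

\subsection{Related Work}

For goods, Yuen and Suksompong~\cite{YS23} show that maximum Nash welfare is the only welfarist rule that guarantees $\EFone$. Plaut and Roughgarden~\cite{PR20} obtain stronger envy guarantees in special cases from normalized leximin and from leximin with ties broken by bundle sizes. Both objectives are view-based. The closest work to ours is~\cite{EPV24}. Its impossibility theorem for welfarist rules compares an instance with the one obtained by exchanging two agents, and our proof of Theorem~\ref{thm:normalized} adapts that argument.

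Before~\cite{Mah26}, $\EFone$ and $\PO$ allocations of chores were known in cases such as bivalued costs~\cite{EPS22,GMQ22} and three agents~\cite{GMQ23}. For submodular goods, Mackenzie and Suzuki~\cite{MS26} show that they need not exist. Our impossibility is of a different kind, since every instance we construct has an $\EFone$ and $\PO$ allocation.

For divisible chores, Bogomolnaia et al.~\cite{BMSY17} identify competitive equilibria with critical points of the product of costs on the efficient frontier. They also show that, for four or more agents, no envy-free and efficient single-valued rule is continuous~\cite{BMSY19}. Nonconvex programs for chore equilibria are given in~\cite{CKMN24,Mur26}, and computing an equilibrium is CLS-complete~\cite{KMN26,LMTYZ26}. These formulations use prices or restrict attention to the efficient frontier. Either way they compare agents chore by chore, and Theorem~\ref{thm:main} shows that such comparisons cannot be avoided for indivisible chores.

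\section{Preliminaries}

An instance has a set $\agents$ of $n$ agents and a set $\items$ of chores. Agent $i$ has cost $c_{ig}>0$ for chore $g$, and $c_i(S)=\sum_{g\in S}c_{ig}$. The \emph{type} of $g$ is the vector $(c_{ig})_{i\in\agents}$. An allocation $\ialloc=(\ialloc_1,\dots,\ialloc_n)$ is a partition of $\items$. When chores are divisible, bundles may contain fractions of chores, and costs are linear.

An allocation is $\PO$ if no other allocation lowers some agent's cost while raising no agent's cost. It is $\fPO$ if no fractional allocation does so. It is \emph{envy-free} ($\EF$) if $c_i(\ialloc_i)\le c_i(\ialloc_j)$ for all $i,j$. For $\beta\ge1$, an allocation of indivisible chores is $\bEFk$ if for all $i,j$ there is $S\subseteq\ialloc_i$ with $|S|\le k$ and $c_i(\ialloc_i\setminus S)\le\beta c_i(\ialloc_j)$. We omit $\beta$ when it equals $1$. A $\bEFk$ allocation satisfies
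\begin{equation}\label{eq:fair}
c_i(\ialloc_i)\le\beta\,c_i(\ialloc_j)+k\max_g c_{ig}
\qquad\text{and}\qquad
c_i(\ialloc_i)\le\frac{\beta}{n}\,c_i(\items)+k\max_g c_{ig},
\end{equation}
where the second inequality is the average of the first over $j$.

\subsection{Objectives}

\begin{definition}[Normalized welfarist rule]
A function $\calC:\mathbb{R}^n_{\ge0}\to\mathbb{R}$ is \emph{weakly increasing} if $\calC(u)<\calC(v)$ whenever $u_i<v_i$ for all $i$. Its \emph{normalized welfarist rule} chooses an allocation that minimizes $\calC\big(c_1(\ialloc_1)/c_1(\items),\dots,c_n(\ialloc_n)/c_n(\items)\big)$.
\end{definition}

\begin{definition}[View-based objective]
The \emph{view} of agent $i$ of an allocation $\ialloc$ of indivisible chores is the $n$-tuple whose $j$th entry is the multiset $\{\!\{c_{ig}:g\in\ialloc_j\}\!\}$. A \emph{view-based objective} maps each $n$-tuple of views to an element of a fixed totally ordered set. An allocation is \emph{optimal} in an instance if it minimizes the objective among all allocations of that instance.
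\end{definition}

Given an allocation $\ialloc$, a \emph{swap} picks an agent $i$ and two chores $g,g'$ in a common bundle of $\ialloc$, and exchanges the numbers $c_{ig}$ and $c_{ig'}$. A swap changes the instance and does not move any chore.

\begin{observation}\label{obs:swap}
A swap preserves every agent's view of $\ialloc$, and hence the value of $\ialloc$ under every view-based objective.
\end{observation}

\subsection{Trading Chores}

We use efficiency only through the following lemma. Its conclusion is unchanged when an agent's costs are all multiplied by the same positive number.

\begin{lemma}\label{lem:trade}
For every finite set of types there is a number $K_0$ with the following property. Consider a $\PO$ allocation of any instance whose chores have these types. If agent $i$ holds at least $K_0$ chores of type $x$, and agent $j$ holds at least $K_0$ chores of type $y$, then $x_j/x_i\ge y_j/y_i$. In an $\fPO$ allocation of divisible chores, positive amounts suffice.
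\end{lemma}
\begin{proof}
If $x_j/x_i<y_j/y_i$, choose positive integers $p,q$ with $y_i/x_i<p/q<y_j/x_j$. Let $i$ give $p$ chores of type $x$ to $j$ in return for $q$ chores of type $y$. Both costs strictly decrease. Take $K_0$ to be the largest of these integers over the finitely many choices of $i,j,x,y$. For divisible chores, scale the trade down.
\end{proof}

\section{Impossibility for Normalized Welfarist Rules}\label{sec:normalized}

With three agents, a chore held by one of them can change the normalization of the other two without affecting the envy between those two. This defeats every normalized welfarist rule.

\begin{theorem}\label{thm:normalized}
Let $n\ge3$, and fix a normalized welfarist rule. There is an instance with divisible chores in which no minimizer is $\EF$ and $\fPO$. For every $k$, there is an instance with indivisible chores in which no minimizer is $\EFk$ and $\PO$.
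\end{theorem}
\begin{proof}
Let $\epsilon=1/(100n)$. Instance $\calI_1$ has two divisible chores $X$ and $Y$. Their costs are $(3/4,1/4)$ for agent $1$, $(1-\epsilon^2,\epsilon^2)$ for agent $3$, and $(1-\epsilon,\epsilon)$ for everyone else. Instance $\calI_2$ exchanges the costs of agents $1$ and $2$. In the indivisible case we take $N$ copies of each chore, with $N$ large. The relations below then hold up to $O(1/N)$, by~\eqref{eq:fair} and Lemma~\ref{lem:trade}.

Take a fair and efficient allocation of $\calI_1$, and let $x_i$ be the fraction of $X$ held by agent $i$. By Lemma~\ref{lem:trade}, either $x_3=0$ or agent $3$ holds all of $Y$.

\paragraph{Case 1. $x_3=0$.}
Each agent $i\notin\{1,3\}$ has cost at most $\epsilon$ for the bundle of agent $3$, so $x_i\le2\epsilon$. Then $x_1\ge0.98$, and the normalized cost of agent $1$ exceeds $1/2$. Fairness bounds this cost by $1/n$, so this case does not occur.

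\paragraph{Case 2. Agent $3$ holds all of $Y$.}
The other agents hold only $X$ and do not envy each other, so they hold a common fraction $x$ of it. Agent $3$ does not envy them, so $x_3\le x$ and hence $x\ge1/n$. Agent $2$ does not envy agent $3$, so $x_3\ge x-2\epsilon\ge x/2$.

Now allocate the chores of $\calI_2$. Give $Y$ to agent $3$. Give fractions $0.74x$ and $1.3x$ of $X$ to agents $1$ and $2$, and give $x_i-0.04x/(n-2)$ to each other agent $i$. The normalized cost of agent $1$ falls from $0.75x$ to less than $0.74x$. That of agent $2$ falls from $(1-\epsilon)x$ to $0.975x$. All other normalized costs fall as well. Each decrease is bounded below by a positive number that depends only on $n$, so it survives the $O(1/N)$ errors and rounding.

\medskip
Thus, if some minimizer in $\calI_1$ is fair and efficient, the minimum of $\calC$ in $\calI_2$ is strictly smaller than in $\calI_1$. The same argument applies with the two instances exchanged. So at least one of them has no fair and efficient minimizer.
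\end{proof}

\section{Impossibility for View-Based Objectives}\label{sec:main}

The argument above says nothing about an objective that can detect envy, because such an objective can reject the allocation built in Case~2. We now allow any use of the views.

\begin{theorem}\label{thm:main}
Let $\beta\ge1$, let $k\ge1$, and let $n\ge2\cdot10^{10}\beta^8$. For every view-based objective there is an instance with $n$ agents and strictly positive additive costs in which some optimal allocation is not both $\bEFk$ and $\PO$.
\end{theorem}

The conclusion has to concern \emph{some} optimal allocation, since a constant objective is view-based. For objectives that enforce efficiency, such as strictly increasing functions of the agents' costs, no way of breaking ties can help.

\begin{corollary}\label{cor:ties}
Let $\beta,k,n$ be as in Theorem~\ref{thm:main}. If the optimal allocations of a view-based objective are always $\PO$, then in some instance none of them is $\bEFk$.
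\end{corollary}
\begin{proof}
The views determine whether an allocation is $\bEFk$. Breaking ties in favor of $\bEFk$ allocations therefore gives another view-based objective. Apply Theorem~\ref{thm:main} to it.
\end{proof}

We first describe the idea. Each instance in our family has many identical \emph{active} chores. Their costs act as exchange rates between the agents. In a fair and efficient allocation, nearly every other chore must go to the agent for whom it is cheapest at these rates. This lets us decide where chores end up. Using swaps, we then take the active chores apart and assemble new ones, which reverse the exchange rate between two halves of the agents.

Swaps can only rearrange existing costs, so everything has to be recycled. We use two kinds of chores. \emph{Travelers} pass through a cycle of stages and are active in the last one. \emph{Cells} store the costs that the travelers are not using, and bring them to the bundles where they will be needed.

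Throughout the section, we fix $\beta,k,n$ as in the theorem and set
\[
Q=200\beta^3,\qquad d=\lfloor\sqrt{n/2}\rfloor,\qquad h=\lceil n/12\rceil .
\]
The bound on $n$ gives
\begin{equation}\label{eq:params}
2d^2\le n\le4d^2,\qquad 8d+1\le6\sqrt n<h,\qquad 600\beta Q\le0.9\sqrt n .
\end{equation}

\subsection{The Agents}

We will use the envy constraints along the edges of a sparse graph of small diameter, a bipartite version of the de Bruijn graph. Give each agent a label $(r,x,y)\in\{0,1\}\times[d]\times[d]$, using every label once or twice. An agent labeled $(r,x,y)$ \emph{watches} all agents with labels of the form $(1-r,y,z)$. Let $O(j)$ consist of $j$ and the agents who watch $j$. Let $B(j)$ consist of $O(j)$ and all agents watched by a member of $O(j)$.

Agents with $r=1$ are \emph{hosts}. The agents are also divided into \emph{sides} $0$ and $1$. The side of $(1,x,y)$ is the parity of $x$, and the side of $(0,x,y)$ is the parity of $y$.

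\begin{lemma}\label{lem:graph}
The following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Every agent reaches every other agent in at most three watching steps.
\item Every agent $j$ watches at most $2d$ agents, $|O(j)|\le2d+1$, and $|B(j)|\le6d$.
\item The agents who watch a host are not hosts and are on her side. Each side has at least $h$ hosts.
\end{enumerate}
\end{lemma}
\begin{proof}
The walk $(r,x,y)\to(1-r,y,x')\to(r,x',y')$ joins any two labels with the same $r$, and one more step changes $r$. This proves (a). If $j$ has label $(r,x,y)$, then her watchers have labels $(1-r,\cdot,x)$, they watch the labels $(r,x,\cdot)$, and she watches the labels $(1-r,y,\cdot)$. Each of these three classes has at most $2d$ agents, and the second contains $j$. This proves (b) and the first part of (c). Each side has at least $d\lfloor d/2\rfloor\ge d^2/3\ge n/12$ hosts.
\end{proof}

Fix an odd integer $T$ with $Q^{T-3}\ge1240n^2$, and let $P=T+1$. Our instances are indexed in part by a \emph{time} $\tau\in\mathbb{Z}_P$. Since $P$ is even, $\tau$ has a parity. At time $\tau$, the agents on side $\tau\bmod2$ are \emph{high} and the others are \emph{low}. The \emph{unit} of agent $i$ is
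\[
u_i(\tau)=\begin{cases}
1&\text{if $i$ is low},\\
Q&\text{if $i$ is high and not a host},\\
2Q&\text{if $i$ is a high host}.
\end{cases}
\]
Her \emph{relative cost} for chore $g$ at time $\tau$ is $c_{ig}/u_i(\tau)$.

\subsection{The Chores}

Let $N$ be a multiple of $h$. It is chosen last and is as large as we need. We write $O(1)$ for quantities whose absolute value is bounded independently of $N$.

\paragraph{Travelers.}
There are $P$ teams of $N$ travelers, indexed by $q\in\mathbb{Z}_P$. At time $\tau$, team $q$ is scheduled to be in \emph{stage} $(q+\tau)\bmod P\in\{0,\dots,T\}$. The \emph{size} of stage $t$ is $\mu_t=Q^{t-T}$. Each team is divided into $h$ \emph{lanes} of $N/h$ travelers. On each side, fix $h$ distinct hosts, one for each lane.

The types \emph{scheduled} for a traveler at time $\tau$ depend on its stage. We give their relative costs at time $\tau$.
\begin{itemize}
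\item \emph{Stage $T$.} The relative cost is $1$ for every agent.
\item \emph{Stage $t$ with $1\le t<T$.} The \emph{home} of the traveler is the high host of its lane. The relative cost is $\mu_t/2$ for the home and $\mu_t$ for everyone else.
\item \emph{Stage $0$.} There is one scheduled type for each agent $j$, called its \emph{origin}. Its home is a fixed high host $a\notin B(j)$, which exists because $h>6d$. By the definition of $B(j)$, the sets $O(a)$ and $O(j)$ are disjoint. The relative cost for agent $i$ is
\[
\begin{cases}
u_i(\tau-1)/u_i(\tau)&\text{if } i\in O(j),\\
\mu_0/2&\text{if } i=a,\\
\mu_0&\text{for all other } i\in B(j)\cup O(a),\\
3\mu_0/4&\text{if } i\notin B(j)\cup O(a).
\end{cases}
\]
The first of these is at least $1/(2Q)>\mu_0$.
\end{itemize}

The \emph{values} of agent $i$ are her actual costs $c_{ig}$ in all scheduled types at all times. A value is \emph{small} if it occurs in a type of stage $1$, or in a type of stage $0$ whose origin $j$ satisfies $i\notin O(j)$. The other values are \emph{big}. Each agent has at most $10$ small values, and each of them is at most $2Q\mu_1$.

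\paragraph{Cells.}
An \emph{$i$-cell} is a chore whose cost for agent $i$ is one of her values. We say that the cell \emph{stores} this value. The stored value varies across instances, while the costs of the cell for the other agents never change. They are determined by its \emph{route}, a set of one or two agents $j$ with $i\notin O(j)$. The cost is
\[
\epsilon\ \text{ for agents on the route},\qquad
16Q^2\epsilon\ \text{ for agents watched by $i$},\qquad
4Q\epsilon\ \text{ for all other agents except $i$},
\]
where $\epsilon>0$ is chosen below. There are two kinds of cells.
\begin{itemize}
\item A \emph{fixed} $i$-cell has a route $\{j\}$, and its home is $j$. For every $j$ with $i\notin O(j)$ and every small value $v$ of $i$, there are $2N$ such cells that have $v$ as their \emph{default}. So there are at most $20nN$ fixed $i$-cells.
\item A \emph{mobile} $i$-cell has a route with one agent on each side. Its home at time $\tau$ is the high one. Every possible route has the same number of mobile $i$-cells.
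\end{itemize}
To specify this last number, give each value of $i$ a \emph{supply}: $28N$ for a big value and $30nN$ for a small one. The number of travelers and $i$-cells together is the total supply of $i$. We add at most $n^2$ to the supply of one small value, so that the mobile $i$-cells divide evenly among their routes. Lemma~\ref{lem:stock} will show that the supplies are large enough.

The total number of chores is at most $\gamma N$, for some $\gamma$ independent of $N$. Choose $\epsilon$ so that $16Q^2\epsilon$ is smaller than every value and at most $1/(2\gamma Qn)$. At any time, an $i$-cell has relative cost at most $\epsilon$ on its route, and at least $8Q\epsilon$ for $i$ and for the agents she watches. For all others its relative cost lies between $2\epsilon$ and $4Q\epsilon$. So, for cells as well as for scheduled types,
\begin{equation}\label{eq:home}
\text{the home is the unique agent with the least relative cost.}
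\end{equation}

The set $\mathcal{X}$ of all types described so far is finite and does not depend on $N$. Let $K_0$ be given by Lemma~\ref{lem:trade} for $\mathcal{X}$, and let $K=nK_0|\mathcal{X}|$.

\subsection{The Instances}

Since chores are indivisible, a bounded number of them may be away from home in a $\PO$ allocation. A traveler that misses a step for this reason will wait a full period and try again. We track this with a clock.

\begin{definition}\label{def:config}
A \emph{configuration} consists of a time $\tau$, a type and a \emph{clock} in $\mathbb{Z}_P$ for each traveler, and a stored value for each cell, subject to the following conditions.
\begin{enumerate}[label=\textup{(C\arabic*)},nosep]
\item Each traveler has a type scheduled for it at the time on its clock. For each $\tau'\ne\tau$, at most $K$ travelers have clock $\tau'$.
\item For each $i$, among her costs for the travelers and the $i$-cells, every value occurs as often as its supply.
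\item All but at most $K$ of the fixed cells with a low home store their default.
\item For each $i$ and each high agent $j$ with $i\notin O(j)$, the mobile $i$-cells with home $j$ store at least $2N/h$ copies of each big value of $i$ and at least $4N$ copies of each small value of $i$.
\end{enumerate}
\end{definition}

There are finitely many configurations, and each determines an instance with positive costs. A traveler is \emph{on time} if its clock is $\tau$. It is \emph{active} if it is on time and in stage $T$. At most $PK=O(1)$ travelers are not on time, so $N-O(1)$ are active.

\begin{lemma}\label{lem:stock}
Suppose that the travelers satisfy \textup{(C1)}, and that at most $N+2K$ fixed $i$-cells store big values. After subtracting the copies used by travelers and fixed $i$-cells, at least $25N-O(1)$ remain of the supply of each big value of $i$, and at least $9nN$ remain of the supply of each small value. Moreover, a configuration exists.
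\end{lemma}
\begin{proof}
The numbers $\mu_t$ and $\mu_t/2$ for $1\le t\le T$ are all distinct. So among the travelers that are on time, a given value of $i$ occurs in at most one team besides the team in stage $0$. Travelers therefore use at most $2N+O(1)$ copies of it. Fixed cells use at most $N+2K$ copies of a big value and at most $20nN$ copies of a small one. This gives both bounds.

To build a configuration, let $\tau=0$, put all travelers on time with arbitrary origins in stage $0$, and let every fixed cell store its default. Sort the remaining copies of $i$'s values, and deal them cyclically to the routes of the mobile $i$-cells. Every high agent $j$ with $i\notin O(j)$ lies on the same number of routes. So she receives at least a $1/n$ fraction of the remaining copies of each value, less $O(1)$. Since $2N/h\le24N/n$, condition (C4) holds.
\end{proof}

\begin{lemma}\label{lem:costs}
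In every configuration, the following hold for each agent $i$.
\begin{enumerate}[label=(\alph*),nosep]
\item The chores whose cost for $i$ is not a big value have total relative cost at most $N/(Qn)$ for $i$.
\item All chores together have relative cost at most $100QN$ for $i$.
\item Let $g$ be an $i$-cell, or an on-time traveler in stage $0$ whose cost for $i$ is big. If $i$ watches $j$, then all but at most $6\sqrt n$ agents have a strictly smaller relative cost for $g$ than $j$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
Units are at least $1$, so for (a) and (b) it is enough to bound actual costs. By (C2) and the choice of $T$, small values contribute at most $10\cdot31nN\cdot2Q\mu_1\le N/(2Qn)$. The cells of other agents contribute at most $16Q^2\epsilon\gamma N\le N/(2Qn)$. This proves (a).

Each big value equals $\mu_tu$ or $\mu_tu/2$, where $t\le T$ and $u$ is one of the two units of $i$. So the big values sum to at most $\frac32(1+2Q)\frac{Q}{Q-1}\le3.1Q$. Each occurs $28N$ times, and (b) follows.

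For (c), let $g$ first be an $i$-cell. Its relative cost is at least $8Q\epsilon$ for $j$. It is at most $4Q\epsilon$ for everyone except $i$ and the at most $2d$ agents she watches. Next let $g$ be a traveler with origin $o$ and home $a$. Its cost for $i$ is big, so $i\in O(o)$ and hence $j\in B(o)$. Its relative cost is then at least $\mu_0$ for $j$, and it is $3\mu_0/4$ outside $B(o)\cup O(a)$. In both cases there are at most $8d+1\le6\sqrt n$ exceptions.
\end{proof}

\subsection{Fair and Efficient Allocations Send Chores Home}

Consider an allocation of the instance of a configuration. A \emph{stray} is a cell, or an on-time traveler in a stage below $T$, that is not in the bundle of its home.

\begin{lemma}\label{lem:rigid}
In every configuration, an allocation that is $\bEFk$ and $\PO$ has at most $K$ strays.
\end{lemma}
\begin{proof}
Let $\ialloc$ be such an allocation. All costs in this proof are relative costs. They are at most $2Q$, so the additive terms in~\eqref{eq:fair} are $O(1)$.

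\paragraph{Step 1. Many agents hold active chores.}
By~\eqref{eq:fair} and Lemma~\ref{lem:costs}(b), each agent holds at most $100\beta QN/n+O(1)$ active chores. Let $S$ be the set of agents who hold at least $K_0$ of them. If $|S|\le6\sqrt n$, then by~\eqref{eq:params} the number of active chores is at most
\[
600\beta QN/\sqrt n+O(1)\le0.9N+O(1).
\]
This is false for large $N$. Hence $|S|>6\sqrt n$.

\paragraph{Step 2. Every agent holds many travelers.}
Let $L_j$ be the total size of the on-time travelers of stage at least $1$ in $\ialloc_j$. Suppose that $i$ watches $j$, and let $x$ be the type of a chore as in Lemma~\ref{lem:costs}(c). By Step~1, some $\ell\in S$ has $x_\ell<x_j$. Active chores cost $1$ for both $\ell$ and $j$. So Lemma~\ref{lem:trade} implies that $j$ holds fewer than $K_0$ chores of type $x$.

It follows that $\ialloc_j$ contains only $O(1)$ chores of the kinds in Lemma~\ref{lem:costs}(c). It also contains only $O(1)$ travelers that are not on time. Every other chore of $\ialloc_j$ either is counted in $L_j$, and costs $i$ at most its size, or is covered by Lemma~\ref{lem:costs}(a). So the cost of $\ialloc_j$ for $i$ is at most $L_j+N/(Qn)+O(1)$. Her cost for her own bundle is at least $L_i/2$. By~\eqref{eq:fair},
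\[
L_j\ge\frac{L_i}{2\beta}-\frac{N}{Qn}-O(1).
\]
The active chores alone ensure that some agent $i$ has $L_i\ge N/n-O(1)$. By Lemma~\ref{lem:graph}(a), every agent $j$ therefore has
\[
L_j\ge\frac{N}{8\beta^3n}-\frac{3N}{Qn}-O(1)=\frac{22N}{Qn}-O(1).
\]

\paragraph{Step 3. There are few strays.}
Each agent $j$ is the host of at most one lane. So the travelers counted in $L_j$ whose home is $j$ have total size at most
\[
\frac Nh\sum_{t<T}\mu_t\le\frac{12N}{(Q-1)n}\le\frac{13N}{Qn}.
\]
The remaining travelers counted in $L_j$, which include her active ones, have total size at least $9N/(Qn)-O(1)$. Sizes are at most $1$, so for large $N$ at least $K_0$ of these travelers have a common type $y$. Since $j$ is not the home of $y$, we have $y_j\ge y_i$ for every agent $i$.

Now let $x$ be a type with home $j$, and let $i\ne j$. By~\eqref{eq:home}, we have $x_j/x_i<1\le y_j/y_i$. Lemma~\ref{lem:trade} shows that $i$ holds fewer than $K_0$ chores of type $x$. Summing over agents and types gives at most $nK_0|\mathcal{X}|=K$ strays.
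\end{proof}

\subsection{Changing the Instance Without Changing the Views}

\begin{lemma}\label{lem:step}
Let $\ialloc$ be an allocation with at most $K$ strays in a configuration at time $\tau$. Then swaps within the bundles of $\ialloc$ turn its instance into the instance of a configuration at time $\tau+1$, in which $\ialloc$ has more than $K$ strays.
\end{lemma}
\begin{proof}
Unless we say otherwise, the words high, low, home, and stray refer to time $\tau$. We never alter a stray, or a traveler that is not on time.

\paragraph{Step 1. Advance the travelers.}
Each on-time traveler that is not a stray receives clock $\tau+1$ and a type scheduled for it at time $\tau+1$. An active traveler in $\ialloc_j$ receives the stage-$0$ type with origin $j$.

We claim that a traveler in $\ialloc_j$ already has the required costs for all agents in $O(j)$. For an active traveler, these costs are $u_i(\tau)$, as the stage-$0$ type requires. For a traveler in stage $t<T$, the agent $j$ is its home and is a high host. The relative cost is $\mu_t/2$ for $j$ and $\mu_t$ for those who watch her. By Lemma~\ref{lem:graph}(c), the actual cost is thus $Q\mu_t=\mu_{t+1}$ throughout $O(j)$. At time $\tau+1$ the agents of $O(j)$ are low. So their unit is $1$, and none of them is the new home. The cost $\mu_{t+1}$ is therefore the required one.

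For each $i\notin O(j)$, we swap $i$'s cost for the traveler with her cost for an $i$-cell in $\ialloc_j$ that stores the required value. We use a different cell for each swap, and we must check that there are enough. The relative costs written in different stages are different, so a given value is required by at most one team.
\begin{itemize}
\item If $j$ is low, only active travelers advance in $\ialloc_j$. They need at most $N$ copies of any value, and only small values. We use fixed cells. By (C3) and the bound on strays, at least $2N-2K$ fixed $i$-cells in $\ialloc_j$ store each small value.
\item If $j$ is high, we use mobile cells. At most $N$ copies of a small value are needed. A big value is needed only by travelers that enter a stage $t\ge2$. These all belong to the lane of $j$, so there are at most $N/h$ of them. By (C4), the mobile $i$-cells in $\ialloc_j$ with home $j$ store at least $4N-K$ copies of each small value and $2N/h-K$ copies of each big value.
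\end{itemize}
Only strays keep the clock $\tau$, so (C1) holds at time $\tau+1$.

\paragraph{Step 2. Refill the fixed cells.}
For each high agent $j$, restore the default of every fixed $i$-cell that has home $j$ and is not a stray, by a swap with a mobile $i$-cell in $\ialloc_j$. This takes at most $2N$ copies of each small value, and at least $3N-K$ are still available. The high agents are low at time $\tau+1$, so (C3) holds at that time.

We also count the fixed $i$-cells that now store a big value. At most $K$ of them have a high home. Among fixed $i$-cells with a low home, at most $K$ lacked their default before Step~1, and at most $N$ were changed in Step~1. The total is at most $N+2K$. Swaps preserve (C2), so Lemma~\ref{lem:stock} applies. The mobile $i$-cells store at least $25N-O(1)$ copies of each big value and at least $9nN$ copies of each small value.

\paragraph{Step 3. Spread the values over the routes.}
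Fix $i$ and a high agent $j$ with $i\notin O(j)$. The mobile $i$-cells with home $j$ are divided equally among the routes $\{j,j'\}$, where $j'$ ranges over the low agents with $i\notin O(j')$. Sort their stored values and deal them cyclically to these routes. Each route gets at least a $1/n$ fraction of the copies of each value, less one.

This rearrangement may involve strays. We correct it by returning to each stray its former value, which takes at most $K$ transpositions. The corrected rearrangement only permutes values among cells in $\ialloc_j$, so swaps can carry it out. It still gives each route a $1/n$ fraction of the copies of each value, less $O(1)$.

Do this for all $i$ and $j$. At time $\tau+1$, the cells on the route $\{j,j'\}$ have home $j'$. Summing over $j$, the mobile $i$-cells with home $j'$ store at least $25N/n-O(1)\ge2N/h$ copies of each big value and at least $9N-O(1)\ge4N$ copies of each small value. Hence (C4) holds, and we have a configuration at time $\tau+1$.

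\medskip
Finally, consider the $N-O(1)$ travelers that were active at time $\tau$. Each is now on time and in stage $0$. It lies in the bundle of its origin $j$, while its home is outside $B(j)$. All of them are strays in the new configuration, and for large $N$ there are more than $K$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that, in the instance of every configuration, all optimal allocations of some view-based objective are $\bEFk$ and $\PO$. The set of configurations is finite, and it is nonempty by Lemma~\ref{lem:stock}. Choose a configuration and an allocation $\ialloc$ that minimize the objective over all such pairs.

The allocation $\ialloc$ is optimal in its instance, so it has at most $K$ strays by Lemma~\ref{lem:rigid}. Lemma~\ref{lem:step} gives a second configuration in which $\ialloc$ has more than $K$ strays. By Observation~\ref{obs:swap}, the objective value of $\ialloc$ is the same in both instances. So $\ialloc$ is also optimal in the second instance, and hence it is $\bEFk$ and $\PO$ there. This contradicts Lemma~\ref{lem:rigid}.
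\end{proof}

\section{Objectives That Compare Two Agents}\label{sec:pairs}

The \emph{joint view} of agents $i$ and $j$ lists, for each bundle, the multiset of pairs $(c_{ig},c_{jg})$ over its chores $g$. Theorem~\ref{thm:main} does not extend to functions of the joint views of all pairs. This is an immediate consequence of the following theorem.

\begin{theorem}[Mahara~\cite{Mah26}]\label{thm:mahara}
Every instance with indivisible chores and additive costs has an allocation that is $\EFone$ and $\fPO$.
\end{theorem}

\begin{observation}\label{obs:pairs}
Write $z^+=\max\{z,0\}$, and let the maximum over an empty bundle be $0$. The objective
\[
\sum_{i,j}\Big(c_i(\ialloc_i)-\max_{g\in\ialloc_i}c_{ig}-c_i(\ialloc_j)\Big)^+
\;+\;\min_{w\in[1,\infty)^n}\ \sum_{i,j}\ \sum_{g\in\ialloc_i}\big(w_ic_{ig}-w_jc_{jg}\big)^+
\]
depends only on the joint views of pairs of agents, and its minimizers are exactly the allocations that are $\EFone$ and $\fPO$.
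\end{observation}
\begin{proof}
The first term vanishes exactly when $\ialloc$ is $\EFone$. The second is the value of a linear program. It vanishes exactly when, for some positive weights $w$, every chore is held by an agent of least weighted cost. This is equivalent to $\fPO$, because the Pareto optimal points of a polytope are the minimizers of strictly positive linear functions. By Theorem~\ref{thm:mahara}, the minimum of the objective is $0$.
\end{proof}

\section{Conclusion}

Fair and efficient allocations exist for both goods and chores. For goods they can be found by optimizing one number per agent. For chores, even a complete account of how each agent sees each bundle is not enough. Three questions remain. Is there a view-based objective that guarantees $\EFone$ and $\PO$ for three agents? By Theorem~\ref{thm:normalized}, it could not be a normalized welfarist rule. Can a view-based objective guarantee $\PO$ and $\beta$-$\EFone$ for some $\beta$ that depends only on $n$? Finally, is there a natural measure of welfare, built from comparisons between pairs of agents, whose optima can be shown to be $\EFone$ and $\PO$ without a fixed-point theorem?

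\end{document}
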